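\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\bbP{{\mathbb P}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\sE{{\mathscr E}}
\newcommand\sL{{\mathscr L}}
\newcommand\sN{{\mathscr N}}
\newcommand\sO{{\mathscr O}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\length}{length}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\title[Fano manifolds with a negative homogeneous divisor]{A short proof of the classification of Fano manifolds with a negative homogeneous divisor of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
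\subjclass[2010]{14J45, 14M17, 14E30}
\keywords{Fano manifolds, rational homogeneous spaces, conic bundles, Hurwitz formula}

\begin{document}

\begin{abstract}
Liu classified the pairs $(X,A)$ formed by a Fano manifold of dimension $n\geq 3$ and a rational homogeneous divisor of Picard number one with ample conormal bundle. We give a short proof of his theorem. The main step is a count of ramification points on a surface. It shows, without using homogeneity, that such a divisor has degree at most two over the base of an extremal conic bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this note are complex, and $\bbP(\sE)$ is the space of one-dimensional quotients of $\sE$. A divisor of Picard number one strongly restricts the geometry of a Fano manifold, because every contraction is either constant or finite on it. When the divisor is homogeneous, one can hope for a complete list. For ample divisors this list is due to Watanabe.

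\begin{thm}[{\cite[Theorem 1]{Wat08}}]\label{t.Watanabe}
Suppose that a rational homogeneous space $A'$ of Picard number one is an ample divisor in a projective manifold $X'$ of dimension $n\geq 3$. Then, up to isomorphism, $(X',\sO_{X'}(A'))$ is one of the pairs below:
\begin{enumerate}
\item $(\bbP^n,\sO(1))$;
\item $(\bbP^n,\sO(2))$ with $n\geq 4$;
\item $(Q^n,\sO(1))$, where $Q^n$ is a smooth quadric and $n\geq 4$;
\item $(\Gr(2,2m),\sO(1))$ with $m\geq 2$;
\item $(E_6/P_1,\sO(1))$.
\end{enumerate}
In each case $\sO(1)$ is the ample generator of the Picard group.
\end{thm}

Negative divisors isomorphic to $\bbP^{n-1}$ were treated by Bonavero, Campana and Wi\'sniewski \cite{BCW02} for the normal bundle $\sO(-1)$, and by Tsukioka \cite{Tsu06} in general. Tsukioka also showed that a Fano manifold of dimension at least three with a prime divisor of Picard number one has Picard number at most three. The case of equality was described by Fujita \cite{Fuj12} for negative divisors and by Casagrande and Druel \cite{CD15} for arbitrary ones. Liu then obtained the following classification. We state it in its corrected form, which includes case (1.3).

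\begin{thm}[{\cite[Theorems 1.2 and A.1]{Liu20}}]\label{t.main}
Let $A$ be a rational homogeneous space of index $r$ with $\pic(A)=\bbZ\sO_A(1)$, where $\sO_A(1)$ is ample. Suppose that $A$ is embedded as a divisor in a Fano manifold $X$ of dimension $n\geq 3$, with $\sN_{A/X}\simeq\sO_A(-d)$ and $d>0$. Then $d<r$, and one of the following holds.
\begin{enumerate}
\item $\rho(X)=2$, and $(X,A)$ is of one of three types.
\begin{enumerate}[label=\textup{(1.\arabic*)}]
\item $X\simeq\bbP(\sO_A\oplus\sO_A(-d))$, and $A$ is a section with normal bundle $\sO_A(-d)$.

\item There are a pair $(X',A')$ as in Theorem \ref{t.Watanabe}, with $\sN_{A'/X'}\simeq\sO_{A'}(s)$, and a smooth divisor $C\in|\sO_{A'}(d+s)|$, such that $X$ is the blow-up of $X'$ along $C$ and $A$ is the strict transform of $A'$.

\item $A$ is a quadric, and $X$ is a smooth member of $|\sO_{\bbP(\sE)}(2)\otimes\pi^*\sO_{\bbP^{n-1}}(2)|$ on the bundle $\pi\colon\bbP(\sE)\to\bbP^{n-1}$, where
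\[
\sE=\sO_{\bbP^{n-1}}(d)\oplus\sO_{\bbP^{n-1}}\oplus\sO_{\bbP^{n-1}}(-1).
\]
Moreover $A=X\cap F$, where $F=\bbP(\sO_{\bbP^{n-1}}\oplus\sO_{\bbP^{n-1}}(-1))\subset\bbP(\sE)$.
\end{enumerate}

\item $\rho(X)=3$. There are a Fano manifold $Y\simeq\bbP(\sO_A\oplus\sO_A(s))$ with $-d<s<r$, a section $A_Y$ with normal bundle $\sO_A(s)$, and a smooth divisor $C\in|\sO_{A_Y}(d+s)|$, such that $X$ is the blow-up of $Y$ along $C$ and $A$ is the strict transform of $A_Y$.
\end{enumerate}
\end{thm}

The aim of this note is a short proof of Theorem \ref{t.main}. Except in case (1.2), Mori theory presents $A$ as a multisection of a conic bundle, and the difficulty is to find its degree $\delta$.

In \cite{Liu20}, the theorem of Hwang and Mok \cite{HM99} first reduces this problem to conic bundles over $\bbP^{n-1}$. For $\rho(X)=2$, a divisibility argument bounds the projective degree of $A$. The homogeneous spaces satisfying this bound are then listed, using classifications of manifolds of small degree and of large index together with a check of the Dynkin types. One of them, the spinor tenfold, has to be excluded by a stability argument. For $\rho(X)=3$, the proof combines the classification in \cite{CD15} with Zak's theorem on projective extensions and a computation of $H^1(A,T_A(-k))$ by Merkulov and Schwachh\"ofer.

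We use none of these results. In both cases $\delta$ is determined from the Hurwitz formula for $A$ over a general curve in the base (Lemma \ref{l.Hurwitz}). The key observation is that a negative divisor meets each component of a singular conic in only one point. Each singular conic thus contributes at least $\delta-2$ to the ramification. The Hurwitz formula allows less than $\delta/4$ per singular conic, and so $\delta\leq 2$ (Proposition \ref{p.degree}). For $\rho(X)\geq 3$, the same formula and adjunction on the centre of the blow-up give $\delta=1$.

Besides textbook material, the proof quotes the theorem of Ando and Wi\'sniewski on contractions with one-dimensional fibres, and Wahl's characterization of projective space. As in \cite{Liu20}, Theorem \ref{t.Watanabe} supplies the list to which case (1.2) refers. The Mori-theoretic outline is that of \cite{BCW02,Tsu06,CD15}. We prove the steps that we borrow and indicate their sources where they occur.

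\begin{remark}
Homogeneity enters only through Theorem \ref{t.Watanabe} and Lemma \ref{l.double}. For an arbitrary smooth prime divisor $A$ with $\rho(A)=1$ and ample conormal bundle, the proof gives four possibilities: case (1.1); case (1.2) with $X'$ some Fano manifold of Picard number one; a conic bundle for which $A$ is a double cover of the base; and case (2).
\end{remark}

\section{Extremal contractions and the degree bound}

\subsection{Extremal contractions}

By an \emph{extremal contraction} of a Fano manifold we mean the contraction of one extremal ray. We use the cone and contraction theorems \cite[Theorem 3.7]{KM98} freely.

\begin{thm}[{\cite{And85}, \cite[Theorem 1.2]{Wis91}}]\label{t.AW}
Let $f\colon V\to Z$ be an extremal contraction of a Fano manifold whose fibres have dimension at most one. Then $Z$ is smooth, and $f$ is either a conic bundle or the blow-up of a connected submanifold of codimension two.
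\end{thm}

Recall that for a conic bundle $f$, the sheaf $f_*\sO_V(-K_V)$ is locally free of rank three, and $V$ embeds in its projectivization as a divisor of relative degree two. One has $R^1f_*\sO_V=0$, and the singular fibres are those over the discriminant divisor, which may be empty.

For $f$ as in Theorem \ref{t.AW}, every irreducible contracted curve $\ell$ is isomorphic to $\bbP^1$. We call $\ell$ an \emph{$f$-line} if $-K_V\cdot\ell=1$. The $f$-lines are the non-trivial fibres of the blow-up, or the components of the singular conics. Their union is therefore a non-empty divisor, unless $f$ is a smooth conic bundle.

The next lemma is standard; compare \cite[Proposition 5]{Tsu06} and \cite[Lemma 3.1]{CD15}.

\begin{lemma}\label{l.Mori}
Let $V$ be a Fano manifold with $\rho(V)\geq 2$, and let $D\subset V$ be a smooth prime divisor with $\rho(D)=1$. Then there is an extremal contraction $f\colon V\to Z$ as in Theorem \ref{t.AW} such that $D$ is $f$-ample and $f|_D$ is finite. If $f$ is a conic bundle, then $\rho(V)=2$.
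\end{lemma}

\begin{proof}
The divisor $D$ is positive on some curve, hence on some extremal ray. Let $f$ be the contraction of this ray, so that every contracted curve meets $D$. Suppose that $f|_D$ is not finite. Then $f(D)$ is a point because $\rho(D)=1$, and all other fibres are finite. Since $Z$ is not a point, $f$ is birational. Thus $D$ is an effective, exceptional and $f$-ample divisor, which contradicts the negativity lemma \cite[Lemma 3.39]{KM98}.

So $f|_D$ is finite. A fibre of dimension at least two would contain a curve of $D$, hence Theorem \ref{t.AW} applies. If $f$ is a conic bundle, then $f(D)=Z$ and so $\rho(Z)=1$.
\end{proof}

In the next two lemmas, $V$ is a Fano manifold of dimension at least three, $f\colon V\to Z$ is an extremal conic bundle, and $D\subset V$ is a smooth prime divisor such that $g=f|_D\colon D\to Z$ is finite of degree $\delta$. All contracted curves are numerically proportional, so
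\begin{equation}\label{e.trivial}
\Bigl(K_V+\frac{2}{\delta}D\Bigr)\cdot\ell=0\qquad\text{for every curve $\ell$ contracted by $f$.}
\end{equation}

\begin{lemma}\label{l.section}
Suppose that $\delta=1$ and that $D$ is a Fano manifold with $\rho(D)=1$. Then $D$ is a section of $f$, and $V\simeq\bbP(\sO_D\oplus\sN_{D/V})$ over $Z\simeq D$.
\end{lemma}

\begin{proof}
The morphism $g$ is finite and birational, hence an isomorphism. By \eqref{e.trivial} an $f$-line would have degree $1/2$ on $D$. So $f$ is smooth and $V\simeq\bbP(f_*\sO_V(D))$. Pushing forward the restriction sequence of $D$ gives
\[
0\to\sO_D\to f_*\sO_V(D)\to\sN_{D/V}\to 0.
\]
This sequence splits. Indeed, by Kodaira vanishing, every line bundle on a Fano manifold of Picard number one and dimension at least two has $H^1=0$.
\end{proof}

The following identity combines the Hurwitz formula with the classical count of the singular fibres of a conic bundle surface.

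\begin{lemma}\label{l.Hurwitz}
Let $B\subset Z$ be a curve cut out by general very ample divisors. Set $\Gamma=g^{-1}(B)$, and let $k$ be the number of singular fibres of $f$ over $B$. Then
\begin{equation}\label{e.Hurwitz}
\sum_{b\in B}\bigl(\delta-\#g^{-1}(b)\bigr)=(K_D-g^*K_Z)\cdot\Gamma=\frac{k\delta}{4}+\frac{\delta-1}{\delta}\,D\cdot\Gamma,
\end{equation}
where $\#$ counts points without multiplicity.
\end{lemma}

\begin{proof}
By Bertini's theorem, $B$, $\Gamma$ and the surface $S=f^{-1}(B)$ are smooth. On $S$ we have $\Gamma=D|_S$, and we set
\[
K=K_S-f^*K_B=(K_V-f^*K_Z)|_S.
\]
No fibre of $S\to B$ is a double line $2\ell$, since $\ell^2=0$ and $K_S\cdot\ell=-1$ would violate adjunction. Hence $S$ is a ruled surface blown up at $k$ points in distinct fibres. It follows that $K^2=-k$, and that the components of the fibres span a hyperplane in $N^1(S)$. The orthogonal line of this hyperplane is spanned by the class of a fibre. By \eqref{e.trivial}, $K+\frac{2}{\delta}\Gamma$ lies on that line, so
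\[
0=\Bigl(K+\frac{2}{\delta}\Gamma\Bigr)^2=-k+\frac{4}{\delta}\,K\cdot\Gamma+\frac{4}{\delta^2}\,\Gamma^2.
\]
As $\Gamma^2=D\cdot\Gamma$, this says that $(K+\Gamma)\cdot\Gamma$ equals the right-hand side of \eqref{e.Hurwitz}. By adjunction, $(K+\Gamma)\cdot\Gamma$ also equals both $(K_D-g^*K_Z)\cdot\Gamma$ and $\deg(K_\Gamma-g^*K_B)$. The last number is the left-hand side of \eqref{e.Hurwitz}, by the Hurwitz formula.
\end{proof}

\subsection{Negative divisors}\label{s.negative}

In this subsection $X$ is a Fano manifold of dimension $n\geq 3$, and $A\subset X$ is a smooth prime divisor with $\rho(A)=1$ and $\sN_{A/X}^*$ ample. Since $A$ is effective and not nef, $\rho(X)\geq 2$. We fix a contraction
\[
\sigma\colon X\to Y
\]
given by Lemma \ref{l.Mori} for the pair $(X,A)$.

On a ruled surface, that is, a $\bbP^1$-bundle over a smooth projective curve, there is at most one irreducible curve of negative self-intersection, and such a curve is a section \cite[V, Propositions 2.20 and 2.21]{Har77}. Versions of this fact are applied to $\bbP^1$-bundles in \cite[Lemma 2]{Tsu06}, \cite[Proposition 2.2]{Fuj12} and \cite[Lemma 3.9]{CD15}. We apply it also to the components of singular conics.

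\begin{lemma}\label{l.point}
Every $\sigma$-line $\ell$ meets $A$ in exactly one point, possibly with multiplicity.
\end{lemma}

\begin{proof}
The Hilbert scheme of $X$ has dimension at least $\chi(\sN_{\ell/X})=n-2\geq 1$ at $[\ell]$. Let $T$ be the normalization of an irreducible projective curve in it through $[\ell]$, and let $S\subset T\times X$ be the corresponding family. The cycle of any member is contracted by $\sigma$ and has anticanonical degree one, so it is a $\sigma$-line. The member has $\chi(\sO)=1$, so it equals this line as a scheme. Thus $S\to T$ is a ruled surface. The projection $u\colon S\to X$ is finite, because a point of $X$ lies on at most two $\sigma$-lines.

Since $\ell\not\subset A$ and $A\cdot\ell>0$, the divisor $u^*A$ is effective and non-zero. Each of its components $G$ satisfies $u^*A\cdot G=A\cdot u_*G<0$, as $u(G)$ is a curve in $A$. This forces $G^2<0$. The support of $u^*A$ is therefore a single section of $S\to T$.
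\end{proof}

We can now prove the degree bound.

\begin{prop}\label{p.degree}
If $\sigma$ is a conic bundle, then $\sigma|_A\colon A\to Y$ has degree $\delta\leq 2$.
\end{prop}

\begin{proof}
We may assume that $\delta\geq 2$, and we apply Lemma \ref{l.Hurwitz} with $D=A$. By Lemma \ref{l.point}, a singular fibre contains at most two points of $A$. The left-hand side of \eqref{e.Hurwitz} is thus at least $k(\delta-2)$. Since $A\cdot\Gamma<0$, we obtain
\[
k(\delta-2)<\frac{k\delta}{4}.
\]
Hence $k>0$ and $\delta<8/3$.
\end{proof}

For a birational $\sigma$ we follow \cite[Lemmas 2 and 3]{Tsu06}; see also \cite[Lemma 3.1]{Liu20}.

\begin{lemma}\label{l.blowup}
Suppose that $\sigma$ is a blow-up with centre $C$. Then $Y$ is a Fano manifold, and $\sigma$ maps $A$ isomorphically onto a divisor $A_Y$ containing $C$. Under this isomorphism,
\[
\sN_{A_Y/Y}\simeq\sN_{A/X}\otimes\sO_{A_Y}(C).
\]
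\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor. The divisor $E|_A$ is effective and non-zero, hence ample. By Lemma \ref{l.point}, $W=(A\cap E)_{\rm red}$ maps bijectively onto $C$, so it is irreducible and birational to $C$. Therefore $A|_E=mW$, where $m$ is the degree of $A$ on a $\sigma$-line.

If $m\geq 2$, the scheme $A\cap E$ is nowhere smooth. Then $A$ and $E$ have the same tangent space at every point of $W$, and so $\sO_X(A)|_W\simeq\sO_X(E)|_W$. This is impossible: the first bundle is anti-ample, the second is ample, and $\dim W\geq 1$. Hence $m=1$. Every non-empty fibre of $\sigma|_A$ is now a reduced point, so $\sigma|_A$ is a closed embedding, and it takes $W$ to $C$. Restricting $\sigma^*A_Y=A+E$ to $A$ gives the formula for the normal bundle.

Finally, $\sigma^*(-K_Y)=-K_X+E$ is positive on the irreducible curves not contained in $E$, and also on those contained in $A$. Every irreducible curve of $Y$ is the image of one of these. The cone of curves of $Y$ is the image of that of $X$, hence is generated by finitely many curves. So $-K_Y$ is ample by Kleiman's criterion.
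\end{proof}

\subsection{Double covers}

It remains to understand homogeneous double covers. Lemma \ref{l.double} below is known: it is deduced from \cite{HM99} in \cite[Corollary 3.3]{FH24}. The idea of descending vector fields along a finite map also comes from the work of Hwang and Mok. In degree two it needs only the following theorem of Wahl.

\begin{thm}[\cite{Wah83}]\label{t.Wahl}
Let $\sL$ be an ample line bundle on a projective manifold $Y$ of dimension $m\geq 2$. If $H^0(Y,T_Y\otimes\sL^{-1})\neq 0$, then $(Y,\sL)\simeq(\bbP^m,\sO_{\bbP^m}(1))$.
\end{thm}

\begin{lemma}\label{l.double}
Let $A$ be a rational homogeneous space of Picard number one and dimension $m\geq 2$, and let $g\colon A\to Y$ be a finite morphism of degree two onto a projective manifold. Then $Y\simeq\bbP^m$ and $g_*\sO_A\simeq\sO_{\bbP^m}\oplus\sO_{\bbP^m}(-1)$. Moreover, $A$ is a quadric and $g^*\sO_{\bbP^m}(1)\simeq\sO_A(1)$.
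\end{lemma}

\begin{proof}
Let $\iota$ be the covering involution. Write $g_*\sO_A=\sO_Y\oplus\sL^{-1}$, so that the branch divisor lies in $|\sL^{\otimes 2}|$. This divisor is non-zero because $\chi(\sO_A)=1$ is odd. As $\rho(Y)=1$, the bundle $\sL$ is ample. The differential of $g$ gives an $\iota$-equivariant injection
\[
H^0(A,T_A)\hookrightarrow H^0(A,g^*T_Y)=H^0(Y,T_Y)\oplus H^0(Y,T_Y\otimes\sL^{-1}),
\]
and $\iota$ acts trivially on the first summand. At a ramification point $p$, it acts non-trivially on $T_{A,p}$. By homogeneity $T_{A,p}$ is a quotient of $H^0(A,T_A)$, so the second summand is non-zero. Theorem \ref{t.Wahl} gives $(Y,\sL)\simeq(\bbP^m,\sO_{\bbP^m}(1))$. Thus $A$ is a quadric $\{t^2=q(x_0,\dots,x_m)\}\subset\bbP^{m+1}$, and $g$ is the projection to the $x$-coordinates.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

Let $(X,A)$ be as in Theorem \ref{t.main}. By adjunction, the ample divisor $-K_X$ restricts to $\sO_A(r-d)$, so $d<r$. Let $\sigma\colon X\to Y$ be the contraction fixed in Section \ref{s.negative}. When $\sigma$ is a blow-up, we keep the notation of Lemma \ref{l.blowup} and define $s$ by $\sN_{A_Y/Y}\simeq\sO_{A_Y}(s)$. That lemma then gives
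\begin{equation}\label{e.centre}
C\in|\sO_{A_Y}(d+s)|,\qquad\text{and in particular}\quad d+s>0.
\end{equation}

\subsection{Case $\rho(X)=2$}

\begin{proof}[Proof of Theorem \ref{t.main} (1)]
If $\sigma$ is a blow-up, then $\rho(Y)=1$ and $A_Y$ is ample. So $(Y,A_Y)$ is one of the pairs of Theorem \ref{t.Watanabe}, and \eqref{e.centre} gives case (1.2).

Otherwise $\sigma$ is a conic bundle, and $g=\sigma|_A$ has degree one or two by Proposition \ref{p.degree}. In degree one, Lemma \ref{l.section} gives case (1.1).

Suppose that $g$ has degree two. By Lemma \ref{l.double}, $Y\simeq\bbP^{n-1}$ and $A$ is a quadric, so $r=n-1$. We finish with the direct image computation of \cite[Section A.3]{Liu20}, which Liu attributes to a discussion with Nagaoka. Write $H$ for the hyperplane class of $\bbP^{n-1}$ and for its pull-backs, and set $L=A+dH$. Since $H|_A$ is the class of $\sO_A(1)$, the restriction $L|_A$ is trivial. Pushing forward the sequence
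\[
0\to\sO_X(dH)\to\sO_X(L)\to\sO_A\to 0
\]
and using Lemma \ref{l.double} again, we get
\[
0\to\sO_{\bbP^{n-1}}(d)\to\sigma_*\sO_X(L)\to\sO_{\bbP^{n-1}}\oplus\sO_{\bbP^{n-1}}(-1)\to 0.
\]
This sequence splits because $n-1\geq 2$. Its middle term is therefore the bundle $\sE$ of case (1.3).

By \eqref{e.trivial} and the contraction theorem, $L$ differs from $-K_X$ by a pull-back from $Y$. Hence $X$ embeds in $\bbP(\sE)$ as a member of $|2\zeta+aH|$ for some integer $a$, where $\zeta$ is the tautological class and $\zeta|_X=L$. The inclusion $\sO_{\bbP^{n-1}}(d)\to\sE$ is a section of $\zeta-dH$ with zero divisor $F$. By construction, it restricts on $X$ to the section of $\sO_X(A)$ that defines $A$. Thus $X\cap F=A$.

Finally, $K_{\bbP(\sE)}=-3\zeta+(d-1-n)H$, so adjunction gives
\[
K_X=-L+(a+d-1-n)H.
\]
Restricting to $A$ yields $d-(n-1)=a+d-1-n$, that is, $a=2$. This is case (1.3).
\end{proof}

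\subsection{Case $\rho(X)\geq 3$}

The first step below is the argument of \cite{BCW02}, as presented in \cite[Proposition 3]{Tsu06}. The second step uses Lemma \ref{l.Hurwitz} and works for either sign of $s$.

\begin{proof}[Proof of Theorem \ref{t.main} (2)]
By Lemma \ref{l.Mori}, $\sigma$ is a blow-up. By Lemma \ref{l.blowup}, $Y$ is a Fano manifold, and $\rho(Y)\geq 2$. Let $f\colon Y\to Z$ be a contraction given by Lemma \ref{l.Mori} for the pair $(Y,A_Y)$.

\smallskip
\textbf{Step 1.} \textit{The morphism $f$ is a smooth conic bundle, and $f|_C$ is a closed embedding.}

An irreducible curve $\ell$ contracted by $f$ is smooth and does not lie in $C\subset A_Y$. Its strict transform $\widetilde\ell\subset X$ satisfies
\begin{equation}\label{e.length}
0<-K_X\cdot\widetilde\ell=-K_Y\cdot\ell-\length(\ell\cap C).
\end{equation}
In particular, no $f$-line meets $C$. If $f$-lines existed, their union would be a divisor meeting $A_Y$. It would then contain an ample divisor of $A_Y$, and so would meet $C$, because $\dim C\geq 1$. Hence there are no $f$-lines, and $f$ is a smooth conic bundle. By \eqref{e.length}, the fibres of $f|_C$ have length at most one, so $f|_C$ is a closed embedding.

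\smallskip
\textbf{Step 2.} \textit{The morphism $g=f|_{A_Y}\colon A_Y\to Z$ has degree $\delta=1$.}

By Step 1, $g$ maps $C$ isomorphically onto a smooth divisor $C'\subset Z$. Since $\rho(A_Y)=1$, the class of $g^*C'$ is proportional to that of $C$. Pushing forward by $g$ shows that $g^*C'\equiv\delta C$. Adjunction in $A_Y$ and in $Z$ gives
\[
(K_{A_Y}+C)|_C\equiv K_C\equiv(g^*K_Z+\delta C)|_C.
\]
A numerical class on $A_Y$ is determined by its degree on one curve, which we may choose in $C$. Therefore
\[
K_{A_Y}-g^*K_Z\equiv(\delta-1)C.
\]
We substitute this in \eqref{e.Hurwitz}, with $D=A_Y$ and $k=0$, and divide by the degree of $\sO_{A_Y}(1)$ on $\Gamma$. By \eqref{e.centre}, the result is
\[
(\delta-1)(d+s)=\frac{\delta-1}{\delta}\,s.
\]
If $\delta>1$, then $s=\delta(d+s)>d+s>s$, which is absurd. So $\delta=1$.

\smallskip
Since $f$ is a conic bundle, $\rho(Y)=2$ and $\rho(X)=3$. By Lemma \ref{l.section}, $A_Y$ is a section of $Y\simeq\bbP(\sO_A\oplus\sO_A(s))$. The section given by the quotient $\sO_A$ has normal bundle $\sO_A(-s)$, so the ample divisor $-K_Y$ restricts on it to $\sO_A(r-s)$. Hence $s<r$. Together with \eqref{e.centre}, this gives case (2).
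\end{proof}

\end{document}
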